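# Ex-post stability is NP-complete: a one-page reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aziz, Biró, Csáji and Pourmiri proved that it is NP-complete to decide whether a random matching is a lottery over weakly stable matchings. Their theorem holds for strict preferences against dichotomous priorities, for dichotomous lists on both sides, and for dichotomous lists of length at most three. We prove all three cases with one short reduction, in which the stable matchings available to the lottery are exactly the 3-edge-colourings of a cubic graph. The same proof shows that the problem stays hard when all items share a single priority order with two classes.

## 1. The problem and the result

There are $n$ agents and $n$ items, and some agent–item pairs are *acceptable*. Each agent has a weak order over her acceptable items, her *preference list*. Each item has a weak order over its acceptable agents, its *priority list*. The lists are *complete* if all pairs are acceptable. A list is *strict* if it has no ties, and *dichotomous* if it has at most two indifference classes.

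A *matching* is a set of disjoint acceptable pairs, identified with its 0/1 matrix. An acceptable pair *blocks* a matching if both members strictly prefer each other to their current partners, where being unmatched is worst. A matching with no blocking pair is *(weakly) stable*.

A *random matching* is a rational doubly stochastic matrix $p$ supported on acceptable pairs. It is *ex-post stable* if it is a convex combination of stable matchings. A matching is *consistent with $p$* if it is perfect and uses only pairs on which $p$ is positive. Every matching with positive weight in a convex decomposition of $p$ is consistent with $p$. (It is perfect because the rows and columns of $p$ sum to 1.)

**Theorem.** *Deciding whether a random matching $p$ is ex-post stable is NP-complete in each of the following settings.*

| Setting | Lists on both sides | Agents | Items |
|---|---|---|---|
| (a) | complete | strict | dichotomous |
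| (b) | complete | dichotomous | dichotomous |
| (c) | length at most 3 | dichotomous | dichotomous |
| (d) | length at most 3 | strict | dichotomous |

*In each setting it is in fact NP-hard to distinguish between two cases:*

- *Yes: $p$ is the average of three stable matchings.*
- *No: no stable matching is consistent with $p$.*

*This holds even if every entry of $p$ is $0$, $\frac13$ or $\frac23$, and all items rank their acceptable agents by one common order with two classes.*

The definitions are symmetric in the two sides, so agents and items may be exchanged in (a) and (d).

### Previous results

Kesten and Ünver [5] asked for a characterization of ex-post stability. Without ties, it is described by explicit linear inequalities and can be tested in polynomial time [7, 8].

NP-completeness in settings (a), (b) and (c) is the main result of Aziz, Biró, Csáji and Pourmiri [1]. They also showed that it is NP-complete to decide whether some stable matching is consistent with $p$. To my knowledge, theirs is the only previous proof. Later work [2] treats the related problem of improving a lottery while keeping it ex-post stable.

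The proof in [1] uses two constructions, both starting from exact cover by 3-sets.

- The first proves (a) and, with new preferences and a new stability check, (b). It has ten kinds of lists. For a universe of size $3m$, it decomposes $p$ into $9m$ matchings in three families.
- The second proves (c). It has 24 kinds of lists and two seven-vertex gadgets, and it uses three separately specified matchings.

### What is new

The contribution is a simpler proof. One construction covers all the settings. It has two kinds of preference lists and one priority order, and a single formula describes every consistent matching. The lottery needs no separate design: it consists of one stable matching and its two images under rotation of the colours.

Setting (d), the common priority order and the Yes/No gap are not stated in [1]. They require no additional argument.

The hardness proof uses no earlier result about stable matchings. Its only input is the following standard fact.

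**Holyer's theorem [4].** *It is NP-complete to decide whether the edges of a cubic graph can be coloured with three colours so that the three edges at each vertex have different colours.*

Section 3 shows that ordinary graph 3-colouring can be used instead.

The device of enforcing a constraint through an acceptable pair of probability zero appears in [1], as does the argument for membership in NP. Li, He and Li [6] use graph colouring to prove hardness of a different decomposition problem for random assignments, concerning envy between agents.

## 2. Proof of the theorem

**Membership in NP.** By Carathéodory's theorem, an ex-post stable $p$ is a convex combination of at most $n^2+1$ stable matchings. Given these matchings as a certificate, we check that they are stable and find the weights by linear programming.

### The construction

Let $G$ be a cubic graph, and take the colours to be $\mathbb Z_3=\{0,1,2\}$. Cut each edge into two *half-edges*. For a half-edge $d$, let $v(d)$ be its vertex and let $\bar d$ be the other half of its edge.

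- The items are $x_d^c$ and $y_v^c$, for every half-edge $d$, vertex $v$ and colour $c$.
- The agents are *juniors* $j_d$ and *seniors* $s_d^c$, for every half-edge $d$ and colour $c$.

There are $12|V(G)|$ agents and equally many items.

**Every item ranks seniors above juniors and is otherwise indifferent.** The agents' lists are below, with the values of $p$ in parentheses. All other entries of $p$ are zero.

| Agent | First entry | Second entry | Third entry |
|---|---|---|---|
| $j_d$ | $x_d^0\quad(1/3)$ | $x_d^1\quad(1/3)$ | $x_d^2\quad(1/3)$ |
| $s_d^c$ | $y_{v(d)}^c\quad(1/3)$ | $x_{\bar d}^c\quad(0)$ | $x_d^c\quad(2/3)$ |

Each agent's probabilities sum to 1. Each $x$-item receives $\frac13+\frac23$, and each $y$-item receives $3\cdot\frac13$. So $p$ is doubly stochastic. Also, every item is listed by exactly three agents.

The four settings are four ways to read this table.

- (a) Rank the three entries strictly, followed by the unlisted items in any strict order.
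- (b) The first two entries form the top class, and all other items form the bottom class.
- (c) Tie the first two entries above the third. Unlisted items are unacceptable.
- (d) Rank the three entries strictly. Unlisted items are unacceptable.

We use only the following property, which all four readings share.

> $(\ast)$ A senior strictly prefers nothing to her first entry. The items she strictly prefers to her third entry are exactly her first two entries.

### Correctness

A *local colouring* is a map $\varphi$ from half-edges to $\mathbb Z_3$ that gives the three half-edges at each vertex different colours. A 3-edge-colouring of $G$ is the same thing as a local colouring with $\varphi(d)=\varphi(\bar d)$ for all $d$.

For a local colouring $\varphi$, define

$$
M_\varphi(j_d)=x_d^{\varphi(d)},
\qquad
M_\varphi(s_d^c)=
\begin{cases}
y_{v(d)}^c & \text{if } \varphi(d)=c,\\
x_d^c & \text{if } \varphi(d)\ne c.
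\end{cases}
$$

In words, the junior $j_d$ picks a colour $c$ and displaces the senior $s_d^c$, who then occupies colour $c$ at the vertex $v(d)$.

**Step 1.** *The matchings consistent with $p$ are exactly the $M_\varphi$.*

In $M_\varphi$, the item $x_d^c$ goes to exactly one of $j_d$ and $s_d^c$. The item $y_v^c$ goes to $s_d^c$, where $d$ is the unique half-edge at $v$ with colour $c$. So $M_\varphi$ is a perfect matching, and it uses only pairs of positive probability.

Conversely, let $M$ be consistent with $p$, and define $\varphi$ by $M(j_d)=x_d^{\varphi(d)}$. The item $x_d^c$ must be held by $j_d$ or $s_d^c$, so $s_d^c$ holds it exactly when $\varphi(d)\ne c$. When $\varphi(d)=c$, she holds her only other possible item, $y_{v(d)}^c$. That item has only one holder, so no two half-edges at a vertex share a colour. Thus $\varphi$ is a local colouring and $M=M_\varphi$.

**Step 2.** *$M_\varphi$ is stable if and only if $\varphi(d)=\varphi(\bar d)$ for all $d$.*

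By the choice of priorities, $M_\varphi$ is blocked exactly when some senior strictly prefers a junior's item to her own. Juniors hold no $y$-items. So by $(\ast)$, this happens exactly when some senior $s_d^c$ holds $x_d^c$ while a junior holds $x_{\bar d}^c$. These two conditions say that
$$\varphi(d)\ne c=\varphi(\bar d).$$
Such a colour $c$ exists if and only if $\varphi(d)\neq\varphi(\bar d)$.

**Step 3.** *For every local colouring $\varphi$,*
$$p=\tfrac13\left(M_\varphi+M_{\varphi+1}+M_{\varphi+2}\right).$$

Fix $d$ and $c$. Exactly one of the local colourings $\varphi,\varphi+1,\varphi+2$ gives $d$ the colour $c$. So the pairs $(j_d,x_d^c)$ and $(s_d^c,y_{v(d)}^c)$ lie in exactly one of the three matchings, and $(s_d^c,x_d^c)$ lies in the other two. No other kind of pair is used.

**Conclusion.** If $G$ has a 3-edge-colouring $\varphi$, then $\varphi+1$ and $\varphi+2$ are also 3-edge-colourings. By Steps 2 and 3, $p$ is the average of three stable matchings.

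If $G$ has no 3-edge-colouring, then by Steps 1 and 2 no stable matching is consistent with $p$. In particular, $p$ is not ex-post stable.

The construction takes polynomial time, so the theorem follows from Holyer's theorem. $\blacksquare$

## 3. Consequences and a variant

Let $\operatorname{opt}(p)$ be the largest total weight that a decomposition of $p$ into matchings can place on stable matchings. This is the quantity computed by the integer program in [1].

**Corollary.** *In each of the settings (a)–(d):*

1. *It is NP-complete to decide whether some stable matching is consistent with $p$.*
2. *It is NP-hard to distinguish $\operatorname{opt}(p)=1$ from $\operatorname{opt}(p)=0$. Hence, unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm approximates $\operatorname{opt}(p)$ within any multiplicative factor.*

*Proof.* In the Yes case of the theorem, a consistent stable matching exists and $\operatorname{opt}(p)=1$. In the No case, none exists and $\operatorname{opt}(p)=0$. The first problem is in NP because the matching itself is a certificate. $\blacksquare$

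Part 1 recovers the remaining hardness theorem of [1].

**Starting from vertex colouring.** The proof does not depend on any special feature of Holyer's theorem. Section 2 uses only two facts about half-edges: they are partitioned into triples, indexed by $v$, and $d\mapsto\bar d$ is a permutation without fixed points. It never uses that this permutation is an involution. We can therefore start from ordinary graph 3-colourability, which is NP-complete [3].

Given a graph $H$, create two triples for each edge $e=\{a,b\}$. In each of them, mark the three elements $a$, $b$ and $e$ respectively. Every mark that occurs does so at least twice. Let $d\mapsto\bar d$ cycle through the elements that carry the same mark.

A local colouring with $\varphi(d)=\varphi(\bar d)$ for all $d$ is now a 3-colouring of the marks in which $a$, $b$ and $e$ have different colours for every edge $e=\{a,b\}$. Such a colouring exists exactly when $H$ is 3-colourable, since $e$ can take the colour unused by its ends. The construction and Steps 1–3 apply unchanged.
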